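\documentclass[oneside]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}\newcommand{\bh}{\mathbf{h}}
\newcommand{\by}{\mathbf{y}}\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}\newcommand{\zero}{\mathbf{0}}
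\newcommand{\bchi}{\boldsymbol{\chi}}\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\sL}{\mathscr{L}}\newcommand{\sP}{\mathscr{P}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cs}{c^{\star}}\newcommand{\ds}{d^{\star}}
\newcommand{\KPP}{(E_{KPP})}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Non-cooperative KPP systems]{Non-cooperative Fisher--KPP systems: Bramson shift and convergence to traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study invasions governed by reaction--diffusion systems with irreducible linear cooperation and superlinear competition. For all such systems and all steep initial data, the front is located at $\cs t-\frac{3}{2\mu}\ln t+x_\infty$, and the constant $x_\infty$ is determined by a sharp expansion of the leading edge. Traveling waves exist for all speeds $c\geq\cs$, with no monotonicity assumption on the competition. Under a dissipativity condition, which covers a large class of Lotka--Volterra systems with arbitrary diffusion rates, the waves are unique and the solution converges to the critical one. Without such a condition, we show that uniqueness and the expected convergence are both false, even for monotone competition and compactly supported data.
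\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The model behind this paper is the Lotka--Volterra system with mutations
\begin{equation}\label{eq:LV}
\partial_t\bu-\bD\partial_{xx}\bu=\diag(\V r)\bu+\alpha\V M\bu-(\V C\bu)\circ\bu .
\end{equation}
The components of $\bu$ are the densities of $N\geq2$ phenotypes and $\circ$ is the component-wise product. The dispersal rates (the entries of the diagonal matrix $\bD$), the growth rates $r_i$, the competition rates $c_{i,j}$ and the mutation rate $\alpha$ are positive. The matrix $\V M$ is symmetric and irreducible, has nonnegative off-diagonal entries and satisfies $\V M\one=\zero$; the usual choice is a discrete Neumann Laplacian. Such a system has no comparison principle.

For the scalar equation $\partial_tu-\partial_{xx}u=u(1-u)$, Bramson \cite{Br} proved that solutions with compactly supported data converge to the traveling wave of minimal speed in the frame $2t-\frac32\ln t+x_\infty$. For a class of systems containing \eqref{eq:LV}, Girardin \cite{G1} constructed traveling waves and proved spreading at the minimal wave speed, which locates the front up to an error $o(t)$. In the introduction of \cite{G2}, he stated as an expected but unproved property that the waves of minimal speed attract these solutions. Our purpose is to decide which parts of Bramson's theorem hold for this class.

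\subsection{Notations}

We follow \cite{G1}. Vectors and matrices are in bold, $\one=(1,\dots,1)^T$, and $\mathsf K=[0,+\infty)^N$. Inequalities and quotients $\bv/\bw$ are component-wise, and $\bv\gg\zero$ means that all components are positive. A matrix is \emph{essentially nonnegative} if its off-diagonal entries are nonnegative. If it is also irreducible, $\lambda_{PF}$ and $\bn_{PF}$ denote its Perron--Frobenius eigenvalue and its positive unit eigenvector. The letters $C$ and $\kappa$ denote positive constants that may change from line to line and may depend on the system and on the solutions considered.

\subsection{Setting of the problem}

Let $\bD=\diag\V d$ with $\V d\gg\zero$, let $\bL$ be an $N\times N$ matrix and let $\bc\in\mathscr C^1(\R^N,\R^N)$. We set $\V F(\bv)=\bc(\bv)\circ\bv$ and consider
\[
\partial_t\bu-\bD\partial_{xx}\bu=\bL\bu-\V F(\bu).\tag{$E_{KPP}$}
\]
The following assumptions, equivalent to those of \cite{G1,G2}, hold throughout.
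\begin{enumerate}[label=$(H_{\arabic*})$]
\item $\bL$ is essentially nonnegative and irreducible.
\item $\bc(\mathsf K)\subset\mathsf K$.
\item $\bc(\zero)=\zero$.
\item There is $\kappa>0$ such that $c_i(\bv)\geq\kappa|\bv|$ whenever $\bv\in\mathsf K$ is large enough and $(\bL\bv)_i\geq0$.
\item $\lambda_{PF}(\bL)>0$.
\end{enumerate}

A \emph{traveling wave} of speed $c\geq0$ is a bounded positive solution $\bp(x-ct)$ whose \emph{profile} satisfies $\bp(+\infty)=\zero$ and $\liminf_{-\infty}p_i>0$ for some $i$. We write
\[
\Lambda(\sigma)=\lambda_{PF}(\sigma^2\bD+\bL),\qquad\bn_\sigma=\bn_{PF}(\sigma^2\bD+\bL).
\]
We use the following known results.
\begin{enumerate}[label=$(R_{\arabic*})$]
\item \cite[Theorems 1.1, 1.2, 1.5, Proposition 3.4]{G1} Bounded nonnegative nonzero data generate bounded solutions, positive for $t>0$. There is $\bk\gg\zero$ such that the box $[\zero,\bk]$ is invariant, all these solutions satisfy $\limsup_{t\to+\infty}\sup_xu_i\leq k_i$, and all profiles are valued in $[\zero,\bk]$.
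\item \cite[Theorem 1.5, Lemma 6.2]{G1} The function $\Lambda(\sigma)/\sigma$ has a unique minimizer $\mu$ in $(0,+\infty)$, with minimum $\cs>0$. There is no wave of speed $c<\cs$. If $c>\cs$, then $\Lambda(\sigma)=c\sigma$ has two roots $0<\mu_1<\mu<\mu_2$, and $\Lambda(\sigma)<c\sigma$ between them.
\item \cite[Theorem 1.1]{G2} After a translation, every profile satisfies, as $\xi\to+\infty$, $\bp(\xi)\sim\e^{-\mu_1\xi}\bn_{\mu_1}$ if $c>\cs$ and $\bp(\xi)\sim\xi\e^{-\mu\xi}\bn_\mu$ if $c=\cs$.
\end{enumerate}
We also use the comparison principle for linear parabolic systems with bounded coefficients and essentially nonnegative coupling, for functions of at most exponential growth \cite[Chapter 3]{PW}. Its elliptic version holds in a compact interval as soon as there is a positive strict super-solution.

Finally, we set
\[
\bn=\bn_\mu,\qquad\V A=\mu^2\bD-\mu\cs\V I+\bL,\qquad\ds=\tfrac12\Lambda''(\mu),
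\]
and we let $\boldsymbol\phi\gg\zero$ satisfy $\boldsymbol\phi^T\V A=\zero$ and $\boldsymbol\phi^T\bn=1$. We will see that $\ds>0$.

\subsection{Main results}

\subsubsection{Results valid for all KPP systems}

In \cite[Theorem 1.5]{G1}, waves are obtained under the additional assumption $D\bc\geq\zero$ in $\mathsf K$, and \cite{G2} considers it likely that existence fails in general. In fact the assumption can be removed.

\begin{thm}\label{thm:waves}
[Traveling waves] There exists a traveling wave of speed $c$ if and only if $c\geq\cs$.
\end{thm}

\begin{defn*}
An initial datum $\bu_0$ is \emph{steep} if it is bounded, nonnegative, nonzero and $O(\e^{-\sigma_0x})$ as $x\to+\infty$ for some $\sigma_0>\mu$.
\end{defn*}

This includes the front-like and the compactly supported data of \cite[Theorem 1.6]{G1}.

\begin{thm}\label{thm:bramson}
[Bramson shift] There exists $\nu>0$, depending only on the system, with the following property. For every solution $\bu$ with steep initial datum, there exist $x_\infty\in\R$ and $C,R,T>0$ such that, with
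\[
m(t)=\cs t-\frac{3}{2\mu}\ln t+x_\infty,
\]
we have for all $t\geq T$:
\begin{enumerate}[label=\roman*)]
\item for all $\xi\geq0$,
\[
\left|\e^{\mu\xi}\bu(t,m(t)+\xi)-\xi\e^{-\xi^2/(4\ds t)}\bn\right|\leq C\left(1+t^{-1/8}\xi\right);
\]
\item $\bu(t,x)\geq\nu\one$ for all $x\in[0,m(t)-R]$.
\end{enumerate}
\end{thm}

The estimate i) determines $x_\infty$ uniquely. For every $i$ and every $\lambda\in(0,\nu)$, the level set $\{x\geq0\ |\ u_i(t,x)=\lambda\}$ is eventually nonempty and stays at bounded distance from $m(t)$. Moreover, ii) provides the lower bound uniform with respect to $c\in[0,\cs)$ that was asked for at the end of \cite[Section 7]{G1}.

\subsubsection{Convergence to the critical wave}

Let $\mathsf A\subset[\zero,\bk]$ be the closed convex hull of the values taken by the entire solutions of $\KPP$ valued in $[\zero,\bk]$. Consider the following condition.
\begin{enumerate}[label=$(H_6)$]
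\item $\displaystyle\sum_{i=1}^N\frac{\phi_i}{n_i}\,y_i\big((\V A-D\V F(\bv))\by\big)_i\leq0$ for all $\bv\in\mathsf A$ and $\by\in\R^N$.
\end{enumerate}
The inequality always holds at $\bv=\zero$, by \eqref{eq:Q} below.

\begin{thm}\label{thm:conv}
[Uniqueness and convergence] Assume $(H_6)$.
\begin{enumerate}[label=\roman*)]
\item For every $c\geq\cs$, the profile of speed $c$ is unique up to translation.
\item Let $\bp^\star$ be the profile of speed $\cs$ such that $\bp^\star(\xi)\sim\xi\e^{-\mu\xi}\bn$. Every solution with steep initial datum satisfies, for all $R>0$,
\[
\lim_{t\to+\infty}\ \sup_{\xi\geq-R}\left|\bu(t,m(t)+\xi)-\bp^\star(\xi)\right|=0.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:LV}
The conclusions of Theorem \ref{thm:conv} hold for \eqref{eq:LV} in each of the following cases:
\begin{enumerate}[label=\alph*)]
\item $\sum_{j\neq i}c_{i,j}^2/c_{j,i}\leq8c_{i,i}$ for all $i$, with $\bD$, $\V r$, $\V M$ and $\alpha$ arbitrary;
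\item $\alpha$ exceeds a threshold depending on $\bD$, $\V r$, $\V M$ and $\V C$, which are arbitrary.
\end{enumerate}
\end{cor}

Case a) contains the discretized cane toads equation of \cite[Section 1.5]{G1} with $N\leq9$ phenotypes. It also contains bistable competition, for instance $N=2$, $r_1=r_2$, $c_{1,1}=c_{2,2}=1$ and $1<c_{1,2}=c_{2,1}\leq8$.

\subsubsection{Failure of convergence in general}

The assumption $(H_6)$ cannot be dropped. Let $\boldsymbol\Sigma(v_1,v_2,v_3)^T=(v_2,v_3,v_1)^T$.

\begin{thm}\label{thm:counter}
[Non-convergence and non-uniqueness] Let $N=3$, $\bD=\V I$ and $\bL=\frac{1+\beta}2\boldsymbol\Sigma+\frac{1-\beta}2\boldsymbol\Sigma^T$ with $\beta\in[0,1]$. There exists a smooth $\bc$, satisfying $(H_2)$--$(H_4)$ and $D\bc\geq\zero$ in $\mathsf K$, such that the following holds.
\begin{enumerate}[label=\roman*)]
\item If $\beta>0$, there is a solution $\bu$ with continuous, compactly supported, nonnegative nonzero datum such that no sequence $\bu(t_j,x_j+\cdot)$ with $t_j\to+\infty$ and $x_j\geq0$ converges locally uniformly to a traveling wave profile.
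\item If $\beta=0$, there is a continuum of profiles of speed $\cs$, no two of which are translates of each other.
\end{enumerate}
\end{thm}

Thus the position and the leading edge given by Bramson's theorem are common to all KPP systems, whereas the convergence of the whole front is not. The competition in Theorem \ref{thm:counter} is not linear. We do not know whether convergence holds for every system \eqref{eq:LV}.

\subsection{Related results in the literature}

\subsubsection{KPP systems}

The spreading results of \cite{G1} were extended to space-time periodic media in \cite{G4}, still at the level of the speed. Girardin and Nadin \cite{GN} constructed pulsating waves for linear competition and indicated that their method adapts to more general nonlinearities, so Theorem \ref{thm:waves} is close to their work.

Uniqueness of the profile was proved in \cite{G2} when $\bD=\V I$ and all the $c_i$ equal a single increasing function, in which case the wave equation reduces to a scalar one. The wake of the waves is studied in \cite{GG}, and a three-component system with an oscillatory wake is exhibited in \cite{G3}. In Theorem \ref{thm:counter}, the oscillations take place at the front itself.

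\subsubsection{Logarithmic corrections}

Analytic proofs of the scalar results are due to Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR1,HNRR2} and, for the constant $x_\infty$, to Nolen, Roquejoffre and Ryzhik \cite{NRR}. The closest result to Theorem \ref{thm:bramson} is that of Bouin, Henderson and Ryzhik \cite{BHR1} on the non-local cane toads equation with bounded traits, a continuous analogue of \eqref{eq:LV}. They locate the front up to $O(1)$ and do not obtain a limiting shift or convergence to a wave.

Convergence is known for cooperative systems with equal diffusion rates that come from multitype branching Brownian motion, both irreducible (Hou, Ren and Song \cite{HRS}) and cascading (Stavrianidi \cite{St}). Without a comparison principle, Avery and Scheel \cite{AS} and Avery \cite{Av} proved convergence for open classes of steep data, assuming the existence and marginal spectral stability of a critical wave. Our results need no spectral information on the wave and cover all steep data. Avery, Holzer and Scheel \cite{AHS} showed, for skew-coupled systems, that the leading edge of a pulled front need not determine its wake. Theorem \ref{thm:counter} ii) exhibits this phenomenon within the KPP class.

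\section{The linearized system at the edge of the front}

This section collects the linear tools used in the rest of the paper.

\subsection{Change of unknown and correctors}

Set $\omega_i=\phi_in_i$, $\langle\bv,\bw\rangle=\sum_i\omega_iv_iw_i$ and
\begin{gather*}
\V b=\cs\one-2\mu\V d,\qquad\V B=\diag\V b,\qquad\bQ=(\diag\bn)^{-1}\V A\diag\bn,\\
\sL=\bD\partial_{zz}+\V B\partial_z+\bQ .
\end{gather*}
The function $\bu(t,x)=\e^{-\mu(x-\cs t)}\bn\circ\bv(t,x-\cs t)$ solves $\KPP$ if and only if
\begin{equation}\label{eq:v}
\partial_t\bv=\sL\bv-\bc(\bu)\circ\bv .
\end{equation}
The matrix $\bQ$ is essentially nonnegative and irreducible, with $\bQ\one=\zero$ and $\boldsymbol\omega^T\bQ=\zero$. Hence its range is $\{\bw\ |\ \langle\bw,\one\rangle=0\}$, and
\begin{equation}\label{eq:Q}
\langle\bQ\bw,\bw\rangle=-\tfrac12\sum_{i,j}\omega_iq_{i,j}(w_i-w_j)^2\leq0 .
\end{equation}
Since $\cs=\Lambda'(\mu)=2\mu\langle\V d,\one\rangle$, we have $\langle\V b,\one\rangle=0$. We can therefore solve successively
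\[
\bQ\bchi=-\V b,\qquad\bQ\bpsi=\bar d\,\one-\V d-\V B\bchi,\qquad\text{where }\bar d=\langle\V d+\V B\bchi,\one\rangle .
\]
Adding multiples of $\one$, we arrange $\bchi\geq\one$ and $\bpsi\leq\zero$. Note that $\bar d=\langle\V d,\one\rangle-\langle\bQ\bchi,\bchi\rangle>0$.

The symbol of $\sL$ is $\bQ_\theta=\bQ+\ii\theta\V B-\theta^2\bD$. For small $\theta$, it has a simple eigenvalue $\lambda(\theta)$, analytic in $\theta$, with $\lambda(0)=0$. Pairing the identity
\[
\bQ_\theta(\one+\ii\theta\bchi-\theta^2\bpsi)=-\bar d\theta^2\one+O(\theta^3)
\]
with the left eigenvector gives $\lambda(\theta)=-\bar d\theta^2+O(\theta^3)$. On the other hand, $\bQ_{\ii\sigma}$ is similar to $(\mu+\sigma)^2\bD+\bL-\cs(\mu+\sigma)\V I$, so that $\lambda(\ii\sigma)=\Lambda(\mu+\sigma)-\cs(\mu+\sigma)$. Thus $\bar d=\ds$.

For a scalar function $g$, let $\mathscr Eg=g\one+\partial_zg\,\bchi+\partial_z^2g\,\bpsi$. By construction,
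\begin{equation}\label{eq:corr}
\sL\mathscr Eg=\ds\partial_z^2g\,\one+\partial_z^3g\,(\bD\bchi+\V B\bpsi)+\partial_z^4g\,\bD\bpsi .
\end{equation}
In particular, $\sL(z\one+\bchi)=\zero$.

Let $\gamma=\mu/2$. By $(R_2)$, $\Lambda(\mu+\gamma)>\cs(\mu+\gamma)$. We let $\V E(z)$ be a large multiple of $\e^{-\gamma z}\bn_{\mu+\gamma}/\bn$ and we set $\V S=(1+|\V E(0)|)\one-\V E$. Then, for $z\geq0$,
\begin{equation}\label{eq:ES}
\sL\V E=-\sL\V S\geq\e^{-\gamma z}\one,\qquad\one\leq\V S\leq C\one .
\end{equation}

\subsection{Self-similar barriers}

Let $\mathscr G$ be the set of smooth $G:\R\to\R$ whose derivatives of order $0$ to $4$ are $O(\e^{-|\eta|})$. For $G\in\mathscr G$, $\beta\in\R$ and $t\geq1$, we write $\eta=z/\sqrt t$ and
\[
[G]_\beta=\mathscr E\big(t^\beta G(z/\sqrt t)\big),\qquad\mathscr H_\beta G=\beta G-\tfrac\eta2G'-\ds G''.
\]
Direct differentiation and \eqref{eq:corr} give
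\begin{gather}
\big|[G]_\beta-t^\beta G(\eta)\one\big|+\big|\partial_z[G]_\beta\big|\leq Ct^{\beta-1/2}\e^{-|\eta|},\label{eq:ss1}\\
(\partial_t-\sL)[G]_\beta=t^{\beta-1}\mathscr H_\beta G(\eta)\one+O\big(t^{\beta-3/2}(1+|\eta|)\e^{-|\eta|}\big).\label{eq:ss2}
\end{gather}
The function $G_0(\eta)=\eta\e^{-\eta^2/(4\ds)}$ satisfies $\mathscr H_\beta G_0=(1+\beta)G_0$.

\begin{lem}\label{lem:G}
Let $\beta\neq-1$. There exist $G_1\in\mathscr G$ with $G_1\geq\e^{-|\eta|}$ and a real $M$ having the sign of $1+\beta$ such that
\[
\mathscr H_\beta(G_1+MG_0)\geq2(1+\eta)\e^{-\eta}\quad\text{for all }\eta\geq0 .
\]
\end{lem}

\begin{proof}
Take a smooth positive $G_1$, equal to $\e^{-|\eta|}$ for $|\eta|\geq1$, with $\ds G_1''(0)<\beta G_1(0)$. Then $\mathscr H_\beta G_1$ is positive near $0$ and equals $(\beta+\frac\eta2-\ds)\e^{-\eta}$ for $\eta\geq1$. So it exceeds $\kappa(1+\eta)\e^{-\eta}$ at all $\eta\geq0$ outside a compact subset of $(0,+\infty)$. Adding the nonnegative term $M(1+\beta)G_0$ with $|M|$ large extends the inequality to this compact set. We conclude by multiplying $G_1$ and $M$ by a large constant.
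\end{proof}

The adjoint of $\sL$ with respect to $\int\langle\cdot,\cdot\rangle$ is $\sL^*=\bD\partial_{zz}-\V B\partial_z+\bQ^*$, where $q^*_{i,j}=\omega_jq_{j,i}/\omega_i$. It has the same structure as $\sL$. Hence \eqref{eq:ss1}, \eqref{eq:ss2} and Lemma \ref{lem:G} hold for $\sL^*$, with its own correctors. We denote the corresponding functions by $[G]^*_\beta$.

\subsection{The odd part of the linear flow}

For $\bh:\R\to\R^N$, let $\|\bh\|_j=\int(1+|y|)^j|\bh(y)|\dd y$ and $m_0(\bh)=\int\langle\bh,\one\rangle$. The semigroup $\e^{\tau\sL}$ preserves $m_0$ and is uniformly bounded in the supremum norm.

\begin{lem}\label{lem:odd}
There exist a linear form $\ell$ with $|\ell(\bh)|\leq C\|\bh\|_1$ and a Schwartz function $\V G:\R\to\R^N$ such that, uniformly in $\tau\geq1$ and $y\in\R$,
\[
(\e^{\tau\sL}\bh)(y)-(\e^{\tau\sL}\bh)(-y)=\boldsymbol\Gamma_{\bh}(\tau,y)+O\big(\tau^{-3/2}\|\bh\|_2\big),
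\]
where
\[
\boldsymbol\Gamma_{\bh}(\tau,y)=\frac1\tau\Big(\ell(\bh)\,G_0(y/\sqrt\tau)\one+m_0(\bh)\,\V G(y/\sqrt\tau)\Big).
\]
\end{lem}

\begin{proof}
We have $(\e^{\tau\sL}\bh)(y)=\frac1{2\pi}\int\e^{\ii\theta y}\e^{\tau\bQ_\theta}\hat\bh(\theta)\dd\theta$. By \eqref{eq:Q},
\[
\mathrm{Re}\langle\bQ_\theta\bw,\bar\bw\rangle\leq-\theta^2\min_id_i\,\langle\bw,\bar\bw\rangle\quad\text{for all }\bw\in\mathbb C^N,
\]
so $|\e^{\tau\bQ_\theta}|\leq C\e^{-\kappa\tau\theta^2}$. For any fixed $\theta_0>0$, the frequencies $|\theta|\geq\theta_0$ thus contribute $O(\e^{-\kappa\tau}\|\bh\|_0)$.

The nonzero eigenvalues of $\bQ$ have negative real parts. Hence, for $|\theta|\leq\theta_0$ small,
\[
\e^{\tau\bQ_\theta}=\e^{\tau\lambda(\theta)}\V r(\theta)\V l(\theta)^T+O(\e^{-\kappa\tau}),
\]
where the eigenvalue $\lambda$ and the right and left eigenvectors $\V r$, $\V l$ are power series in $\ii\theta$ with real coefficients:
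\begin{gather*}
\lambda=-\ds\theta^2+\lambda_3(\ii\theta)^3+O(\theta^4),\\
\V r=\one+\ii\theta\V r_1+O(\theta^2),\qquad\V l=\boldsymbol\omega+\ii\theta\V l_1+O(\theta^2).
\end{gather*}
Let $m_1(\bh)=\int(\V l_1-y\boldsymbol\omega)^T\bh(y)\dd y$. Then $\V l^T\hat\bh=m_0+\ii\theta m_1+O(\theta^2\|\bh\|_2)$. Reducing $\theta_0$ if necessary, we obtain
\begin{align*}
\e^{\tau\lambda}\V r\,\V l^T\hat\bh={}&\e^{-\ds\tau\theta^2}\Big(m_0\one+\ii\theta m_1\one+m_0\big(\ii\theta\V r_1+\lambda_3\tau(\ii\theta)^3\one\big)\Big)\\
&+O\big(\theta^2\e^{-\ds\tau\theta^2/4}\|\bh\|_2\big).
\end{align*}
The remainder has integral $O(\tau^{-3/2}\|\bh\|_2)$. The explicit terms can be integrated over all $\theta\in\R$ at an exponentially small cost. The first one gives an even function of $y$, which cancels. The second one gives a multiple of $m_1\tau^{-1}G_0(y/\sqrt\tau)\one$. The last one gives $m_0\tau^{-1}$ times a fixed odd Schwartz function of $y/\sqrt\tau$.
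\end{proof}

\section{Existence of traveling waves}

We prove Theorem \ref{thm:waves}, starting with a persistence lemma that will be used again later.

\subsection{Uniform persistence}

\begin{lem}\label{lem:pers}
There exist $\nu,R_0>0$ and, for every $\varepsilon>0$, a time $T_\varepsilon$ with the following property. If $\bu$ solves $\KPP$ in $(t_0-1,+\infty)\times\R$, is valued in $[\zero,\bk+\one]$ and satisfies $\bu(t_0,x)\geq\varepsilon\one$ for $|x-x_0|\leq R_0$, then $\bu(t,x_0)\geq\nu\one$ for all $t\geq t_0+T_\varepsilon$.
\end{lem}

\begin{rem*}
The first step of the proof is a qualitative substitute for the present-time Harnack inequality of \cite{BHR1}.
\end{rem*}

\begin{proof}
Fix $\theta>0$ such that $\lambda=\lambda_{PF}(\bL-\theta^2\bD)>0$, and let $R_0=\pi/(2\theta)$. There is $\varepsilon_0>0$ such that, for all solutions as above and all $t\geq t_0$,
\begin{equation}\label{eq:small}
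\min_iu_i(t,x)\leq\varepsilon_0\ \Longrightarrow\ \bc(\bu(t,x))\leq\tfrac\lambda4\one .
\end{equation}
Otherwise, by parabolic estimates, a sequence of translates would converge to a nonnegative solution in $(-1,+\infty)\times\R$ with $u_i(0,0)=0$ for some $i$ and $\bc(\bu(0,0))\neq\zero$. By $(R_1)$ this solution vanishes identically, contradicting $(H_3)$.

The function $\boldsymbol\varphi=\cos(\theta(x-x_0))\bn_{PF}(\bL-\theta^2\bD)$ solves $\bD\boldsymbol\varphi''+\bL\boldsymbol\varphi=\lambda\boldsymbol\varphi$. Let $h(t)=\min(\varepsilon_0,\frac\varepsilon2\e^{\lambda(t-t_0)/2})$ and $\by=\bu-h\boldsymbol\varphi$. Then $\by\gg\zero$ on the parabolic boundary of $\{t>t_0,\ |x-x_0|<R_0\}$. Suppose that a component $y_i$ vanishes for the first time at some interior point. There $u_i=h\varphi_i\leq\varepsilon_0$. Using left derivatives in time and \eqref{eq:small}, we get at this point
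\[
0\geq\partial_ty_i-d_i\partial_{xx}y_i-(\bL\by)_i=\big(\lambda h-h'-c_i(\bu)h\big)\varphi_i\geq\tfrac\lambda4h\varphi_i>0 .
\]
This is absurd. Hence $\bu\geq h\boldsymbol\varphi$, and we take $\nu=\varepsilon_0\min_i\varphi_i(x_0)$.
\end{proof}

\subsection{Construction of the waves}

\begin{proof}[Proof of Theorem \ref{thm:waves}]
By $(R_2)$, we only have to construct a wave for each $c\geq\cs$. Let $\sT_c\bp=-\bD\bp''-c\bp'-\bL\bp$. We first find smooth functions $\underline\bp\leq\overline\bp$ on $[0,+\infty)$ such that
\[
\sT_c\overline\bp=\zero,\qquad\overline\bp(0)\geq\bk,\qquad\overline\bp(+\infty)=\zero,\qquad\underline\bp(0)\leq\zero,\qquad\underline\bp\leq\bk,
\]
$\underline\bp$ is positive near $+\infty$, and
\begin{equation}\label{eq:sub}
\sT_c\underline\bp(\xi)+\bc(\bv)\circ\underline\bp(\xi)\leq\zero\quad\text{whenever }\bv\in[\zero,\bk]\text{ and }\bv\leq\overline\bp(\xi).
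\end{equation}
The only information on $\bc$ needed here is that $0\leq c_i(\bv)\leq C|\bv|$ in $[\zero,\bk]$.

If $c>\cs$, fix $\sigma\in(\mu_1,\min(2\mu_1,\mu_2))$ and take
\[
\overline\bp=K\e^{-\mu_1\xi}\bn_{\mu_1},\qquad\underline\bp=\e^{-\mu_1\xi}\bn_{\mu_1}-K'\e^{-\sigma\xi}\bn_\sigma .
\]
Then $\sT_c\underline\bp=-K'(c\sigma-\Lambda(\sigma))\e^{-\sigma\xi}\bn_\sigma$ and $c_i(\bv)\underline p_i\leq CK\e^{-2\mu_1\xi}$. It suffices to choose $K$, and then $K'$, large.

If $c=\cs$, take
\[
\overline\bp=\e^{-\mu\xi}\bn\circ\big((\xi+K)\one+\bchi\big),\qquad\underline\bp=\e^{-\mu\xi}\bn\circ\big((\xi-K'')\one+\bchi+K'\V E\big),
\]
with $K''\geq|\bchi|+K'|\V E(0)|$. Then $\underline\bp\leq\xi\e^{-\mu\xi}\bn$, so $c_i(\bv)\underline p_i\leq C_K(1+\xi)^2\e^{-2\mu\xi}$. By \eqref{eq:ES}, $\sT_c\underline\bp\leq-K'\e^{-(\mu+\gamma)\xi}\bn$. It suffices to choose $K$, $K'$ and $K''$ large, in this order.

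Let $\mathscr S$ be the set of continuous $\bv:\R\to[\zero,\bk]$ such that $\underline\bp\leq\bv\leq\overline\bp$ in $[0,+\infty)$. It is nonempty, convex and closed for the locally uniform topology. Let $\Phi_t$ be the semiflow of $\KPP$ in the frame moving at speed $c$. A solution $\bu$ starting in $\mathscr S$ stays in $[\zero,\bk]$ by $(R_1)$. It stays below $\overline\bp$ by comparison for $\partial_t+\sT_c$ in the half-line. It then stays above $\underline\bp$ by \eqref{eq:sub} and comparison for $\partial_t+\sT_c+\diag\bc(\bu)$. Thus $\Phi_t(\mathscr S)\subset\mathscr S$.

For $t>0$, $\Phi_t$ is continuous on $\mathscr S$ and has a relatively compact image. By the Schauder--Tychonoff theorem, $\Phi_{2^{-j}}$ has a fixed point $\bv_j$ for every $j\in\mathbb N$. All the $\bv_j$ are fixed by $\Phi_1$, so a subsequence converges to some $\bp\in\mathscr S$. This limit is fixed by every $\Phi_{2^{-j}}$ and is therefore stationary. It is nonzero, hence positive, and $\bp(+\infty)=\zero$. Finally, Lemma \ref{lem:pers} applied to $\bp(x-ct)$ gives $\bp\geq\nu\one$ near $-\infty$.
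\end{proof}

\section{Bramson shift}

We now prove Theorem \ref{thm:bramson}. Let $\bu$ be a solution with steep datum. Set $\delta(t)=\frac3{2\mu}\ln t$ and define $\bw$ by
\[
\bu(t,\cs t-\delta(t)+z)=\e^{-\mu z}\bn\circ\bw(t,z).
\]
With $\bv$ as in \eqref{eq:v}, we have $\bw(t,z)=t^{3/2}\bv(t,z-\delta(t))$. Therefore
\[
\sP\bw=-\bc(\bu)\circ\bw,\qquad\text{where }\sP=\partial_t-\sL+\frac3{2\mu t}\partial_z-\frac3{2t}.
\]
Since $\bu$ is bounded, $|\bw(t,z)|\leq C\e^{\mu z}$.

\subsection{Upper and lower estimates}

\begin{prop}\label{prop:rough}
There exist $T,C,\kappa>0$ such that, for all $t\geq T$, $z\geq0$ and all $i$,
\[
\kappa\big(z\e^{-z^2/(4\ds t)}-C\big)\leq w_i(t,z)\leq C(1+z)\e^{-z/\sqrt t}.
\]
\end{prop}

\begin{rem*}
Comparison with a linear problem in a half-line is the method of \cite{HNRR1,HNRR2}. As in \cite{BHR2}, the upper estimate is used to control the competition in the lower estimate.
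\end{rem*}

\begin{proof}
Let $H=G_1-MG_0$, with $M>0$, be the function given by Lemma \ref{lem:G} for $\beta=-\frac32$. By \eqref{eq:ss1} and \eqref{eq:ss2},
\[
\sP[G]_\beta=t^{\beta-1}\mathscr H_{\beta-3/2}G(\eta)\one+O\big(t^{\beta-3/2}(1+\eta)\e^{-\eta}\big)\quad\text{for }z\geq0 .
\]
Since $\mathscr H_{-1}G_0=0$, there is $C_0$ such that, for all large $t$ and all $z\geq0$,
\[
\big|\sP[G_0]_{1/2}\big|\leq C_0t^{-1}(1+\eta)\e^{-\eta},\qquad\sP[H]_0\geq t^{-1}(1+\eta)\e^{-\eta}\one .
\]
Enlarging $C_0$, we also have, for all $K\geq1$ and $t\geq K^2$,
\begin{equation}\label{eq:bar}
\Big|[G_0]_{1/2}\pm K[H]_0-\big((\sqrt t\mp KM)G_0(\eta)\pm KG_1(\eta)\big)\one\Big|\leq C_0\e^{-\eta}.
\end{equation}

\emph{Upper estimate.} Let $K=C_0+1$ and $\overline\bw=[G_0]_{1/2}+K[H]_0$. Take $T$ large, in particular such that $\sqrt T\geq\max(K,KM,(\sigma_0-\mu)^{-1})$. For $t\geq T$ and $z\geq0$,
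\[
\sP\overline\bw\geq\zero\geq\sP\bw,\qquad\e^{-\eta}\one\leq\overline\bw\leq C(1+z)\e^{-\eta}\one .
\]
Comparison with the linearized system gives $\bu\leq C\e^{\Lambda(\sigma_0)t-\sigma_0x}\bn_{\sigma_0}$, whence $|\bw(T,z)|\leq C\e^{-z/\sqrt T}$ for $z\geq0$. As $\bw(t,0)$ is bounded, a multiple of $\overline\bw$ lies above $\bw$ at $t=T$ and at $z=0$. The comparison principle gives the upper estimate.

\emph{Lower estimate.} We now know that $c_i(\bu)\leq C(1+z)\e^{-\mu z}$ for $t\geq T$ and $z\geq0$. Choose $K'$ such that $2z\,c_i(\bu)\leq K'\e^{-\gamma z}$ there. Let $K=C_0+1+K'|\V E(0)|$ and
\[
\underline\bw=[G_0]_{1/2}-K[H]_0+K'\V E .
\]
Increase $T$ so that $\sqrt T\geq\max(K,KM,\gamma^{-1})$. By \eqref{eq:bar},
\[
\big(z\e^{-\eta^2/(4\ds)}-C\big)\one\leq\underline\bw\leq\big(2z\e^{-\eta^2/(4\ds)}-\e^{-\eta}\big)\one .
\]
Since $\sP\V E\leq-\sL\V E\leq-\e^{-\gamma z}\one$, we get
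\[
\sP\underline\bw+\bc(\bu)\circ\underline\bw\leq-K'\e^{-\gamma z}\one+2z\,\bc(\bu)\leq\zero .
\]
Moreover $\underline\bw(t,0)\leq\zero$, and $\underline\bw(T,z)\leq\zero$ for large $z$. As $\bw(T,\cdot)$ is positive, $\kappa\underline\bw(T,\cdot)\leq\bw(T,\cdot)$ in $[0,+\infty)$ for some $\kappa>0$. Comparison for $\sP+\diag\bc(\bu)$ ends the proof.
\end{proof}

It follows that the nonlinear term is localized near the front:
\begin{equation}\label{eq:loc}
|\bc(\bu)\circ\bw|\leq C\e^{-\gamma|z|}\quad\text{for all }t\geq T,\ z\in\R .
\end{equation}

\subsection{Convergence in the diffusive zone}

\begin{prop}\label{prop:diff}
There exists $a>0$ such that, as $t\to+\infty$ and uniformly in $z\geq0$,
\[
\bw(t,z)=az\e^{-z^2/(4\ds t)}\one+O(\ln^2t).
\]
\end{prop}

\begin{rem*}
That the shift is determined in the zone $z\sim\sqrt t$ is the key idea of \cite{NRR}. Treating the nonlinearity as a localized source on the whole line is in the spirit of \cite{BBD}. No sign of this source is used in the Duhamel argument below.
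\end{rem*}

\begin{proof}
We may assume $T\geq3$. We have $\partial_t\bv=\sL\bv-\V f$ with $\V f=\bc(\bu)\circ\bv$. By \eqref{eq:loc}, $|\V f(s,y)|\leq Cs^{-3/2}\e^{-\gamma|y+\delta(s)|}$, so that
\[
\|\V f(s)\|_j\leq Cs^{-3/2}\ln^js\quad\text{for }j\in\{0,1,2\}.
\]
By Proposition \ref{prop:rough} and the bound $|\bw|\leq C\e^{\mu z}$, we have $\|\bv(T)\|_2<+\infty$ and $m_0(\bv(t))=O(t^{-1/2})$. Integrating the equation in space and time, we deduce
\begin{equation}\label{eq:mass}
m_0(\bv(T))-\int_T^{+\infty}m_0(\V f(s))\dd s=0 .
\end{equation}

We apply Lemma \ref{lem:odd} in the formula
\[
\bv(t)=\e^{(t-T)\sL}\bv(T)-\int_T^t\e^{(t-s)\sL}\V f(s)\dd s .
\]
The times $s\in[t-1,t]$ contribute $O(t^{-3/2})$. The remainders of the lemma contribute at most
\[
Ct^{-3/2}+C\int_T^{t-1}(t-s)^{-3/2}s^{-3/2}\ln^2s\dd s=O(t^{-3/2}\ln^2t).
\]
Hence, uniformly in $y$,
\[
\bv(t,y)-\bv(t,-y)=\boldsymbol\Gamma_{\bv(T)}(t-T,y)-\int_T^{t-1}\boldsymbol\Gamma_{\V f(s)}(t-s,y)\dd s+O(t^{-3/2}\ln^2t).
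\]
Now $|\boldsymbol\Gamma_\bh|\leq C\tau^{-1}\|\bh\|_1$ and $|\partial_\tau\boldsymbol\Gamma_\bh|\leq C\tau^{-2}\|\bh\|_1$. Replacing $t-T$ and $t-s$ by $t$, and extending the integral to $+\infty$, therefore costs at most a multiple of
\[
\frac1{t^2}+\frac1{t^2}\int_T^{t/2}\frac{\ln s}{s^{1/2}}\dd s+\int_{t/2}^{t-1}\frac{\ln s}{(t-s)s^{3/2}}\dd s+\frac1t\int_{t/2}^{+\infty}\frac{\ln s}{s^{3/2}}\dd s,
\]
which is again $O(t^{-3/2}\ln^2t)$. After this replacement, the coefficient of $\V G$ vanishes by \eqref{eq:mass}. With $a=\ell(\bv(T))-\int_T^{+\infty}\ell(\V f(s))\dd s$, we obtain
\[
t^{3/2}\big(\bv(t,y)-\bv(t,-y)\big)=a\sqrt t\,G_0(y/\sqrt t)\one+O(\ln^2t).
\]

Let $z\geq\delta(t)$ and $y=z-\delta(t)$. Then $t^{3/2}\bv(t,-y)=\bw(t,\delta(t)-y)$ is $O(\ln t)$ by the upper estimates on $\bw$. Also $\sqrt t\,G_0(y/\sqrt t)=\sqrt t\,G_0(z/\sqrt t)+O(\ln t)$, since $G_0$ is Lipschitz. This proves the expansion for $z\geq\delta(t)$. For $0\leq z\leq\delta(t)$, both $\bw$ and the main term are $O(\ln t)$. Finally, the lower estimate of Proposition \ref{prop:rough} at $z=\sqrt t$ forces $a>0$.
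\end{proof}

\subsection{From the diffusive zone to the front}

\begin{prop}\label{prop:match}
For all large $t$ and all $z\geq0$,
\[
\big|\bw(t,z)-az\e^{-z^2/(4\ds t)}\one\big|\leq C(1+t^{-1/8}z).
\]
\end{prop}

\begin{proof}
For $z\geq t^{1/4}$, this follows from Proposition \ref{prop:diff}. Fix a large $t_0$, let $R=t_0^{1/4}$, and work in the rectangle $[t_0/2,t_0]\times[0,R]$. All constants below are independent of $t_0$. In this rectangle, $z\e^{-z^2/(4\ds t)}=z+O(1)$. By Proposition \ref{prop:diff} and \eqref{eq:loc}, the function $\by=\bw-a(z\one+\bchi)$ satisfies
\[
|\by|\leq C\ln^2R,\qquad|\by(t,0)|\leq C,\qquad|\sP\by|\leq C(\e^{-\gamma z}+R^{-3}).
\]
Let $\bh=\mathscr E\big(z(2R-z)\big)=z(2R-z)\one+2(R-z)\bchi-2\bpsi$. By \eqref{eq:corr} and the signs of $\bchi$ and $\bpsi$,
\[
\sL\bh=-2\ds\one,\qquad R\max(1,z)\one\leq\bh\leq CR(1+z)\one,\qquad|\bh'|\leq CR .
\]
Let $\vartheta(t)=R^{-3/2}+\e^{-(t-t_0/2)/R^3}$. Since $|\vartheta'|\leq R^{-3}\vartheta$, we have for large $R$
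\[
\sP(\vartheta\bh)\geq\vartheta\,(2\ds-CR^{-1})\one\geq\ds R^{-3/2}\one .
\]
By \eqref{eq:ES}, $\sP\V S\geq(\e^{-\gamma z}-CR^{-4})\one$.

Fix $K$ large. For all large $R$, the function $K\V S+\vartheta\bh$ then satisfies $\sP(K\V S+\vartheta\bh)\geq\pm\sP\by$. Its components are at least $K$ at $z=0$, at least $R^{1/2}$ at $z=R$ and at least $R$ at $t=t_0/2$. By comparison, $\pm\by\leq K\V S+\vartheta\bh$ in the rectangle. Since $\vartheta(t_0)=R^{-3/2}+\e^{-R/2}$, we get $|\by(t_0,z)|\leq C(1+R^{-1/2}z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bramson}]
Set $x_\infty=\mu^{-1}\ln a$. Then
\[
\e^{\mu\xi}\bu(t,m(t)+\xi)=a^{-1}\bn\circ\bw(t,\xi+x_\infty).
\]
So i) follows from Proposition \ref{prop:match} and the Lipschitz continuity of $G_0$. (If $\xi+x_\infty<0$, both terms in i) are bounded.)

By i), there are $\xi_0,\varepsilon,T_1>0$ such that $\bu(s,m(s)+\xi)\geq\varepsilon\one$ for all $s\geq T_1$ and $|\xi-\xi_0|\leq R_0$. We may assume that $\bu\leq\bk+\one$ after time $T_1-1$ and that $0<m'\leq\cs$ after time $T_1$.

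Let $m(T_1)+\xi_0\leq x\leq m(t)+\xi_0-\cs T_\varepsilon$. Then $x=m(s)+\xi_0$ for some $s\in[T_1,t-T_\varepsilon]$, and Lemma \ref{lem:pers} gives $\bu(t,x)\geq\nu\one$. For the remaining points $x\in[0,m(T_1)+\xi_0]$, we apply the lemma at time $T_1$, using that $\bu(T_1,\cdot)$ is bounded below on compact sets. This proves ii).
\end{proof}

\section{Uniqueness and convergence}

In this section we prove Theorem \ref{thm:conv} and Corollary \ref{cor:LV}.

\subsection{A Liouville theorem}

We call \emph{critical front} a function $\V U:\R^2\to[\zero,\bk]$ such that $\V U(t,x-\cs t)$ solves $\KPP$ and
\[
\sup_{t\in\R,\ z\geq0}\big|\e^{\mu z}\V U(t,z)-z\bn\big|<+\infty .
\]

\begin{prop}\label{prop:liouville}
Under $(H_6)$, there is at most one critical front.
\end{prop}

\begin{proof}
Let $\V U$ and $\tilde{\V U}$ be critical fronts and let $\bW=\e^{\mu z}(\V U-\tilde{\V U})/\bn$. Then $|\bW|\leq C\min(1,\e^{\mu z})$ and $\partial_t\bW=\sL\bW-\V J\bW$, where
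\begin{equation}\label{eq:J}
\V J=(\diag\bn)^{-1}\Big(\int_0^1D\V F\big(s\V U+(1-s)\tilde{\V U}\big)\dd s\Big)\diag\bn .
\end{equation}
Since $|D\V F(\bv)|\leq C|\bv|$ in $[\zero,\bk]$, we have $|\V J|\leq C\min(1,\e^{-\gamma z})$. By $(H_6)$ with $\by=\bn\circ\bW$, we have $\langle(\bQ-\V J)\bW,\bW\rangle\leq0$.

The vector $\V Y=\bW\circ\bW$ satisfies
\begin{gather*}
\partial_tY_i=(\sL\V Y)_i-2d_i(\partial_zW_i)^2-X_i,\\
X_i=\sum_jq_{i,j}(W_j-W_i)^2+2W_i(\V J\bW)_i .
\end{gather*}
We will use three properties of $\V X$:
\begin{equation}\label{eq:X}
\begin{gathered}
\langle\V X,\one\rangle=-2\langle(\bQ-\V J)\bW,\bW\rangle\geq0,\\
|\V X|\leq C|\bW|^2,\qquad\V X\geq-C\e^{-\gamma|z|}\one .
\end{gathered}
\end{equation}

\emph{A test function.} Let $Z=G_1+MG_0$ be given by Lemma \ref{lem:G} for $\sL^*$ and $\beta=-\frac34$, so that $M>0$. By continuity, there is $\eta_0>0$ such that, for $\eta\geq-\eta_0$,
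\[
Z\geq\kappa\e^{-|\eta|},\qquad\mathscr H_{-3/4}Z\geq(1+|\eta|)\e^{-|\eta|}.
\]
We modify $Z$ in $(-\infty,-\eta_0)$, keeping it in $\mathscr G$, so that $Z\geq\kappa\e^{-|\eta|}$ in $\R$ for a possibly smaller $\kappa$. Let $\bzeta(\tau,z)=[Z]^*_{-3/4}$. By \eqref{eq:ss1} and \eqref{eq:ss2}, for large $\tau$, $\bzeta$ is positive and bounded. Moreover $(\partial_\tau-\sL^*)\bzeta$ is bounded, and it is nonnegative for $z\geq-\eta_0\sqrt\tau$.

Fix $t_0\in\R$ and a large $T$. For $\tau\geq T$, set
\[
I(\tau)=\int_\R\big\langle\bzeta(\tau,z),\V Y(t_0+T-\tau,z)\big\rangle\dd z .
\]
Parabolic estimates for $\bW$ and the exponential decay of $\bzeta$ allow us to integrate by parts:
\[
I'=\int\big\langle(\partial_\tau-\sL^*)\bzeta,\V Y\big\rangle+\int\Big(2\sum_i\omega_i\zeta_id_i(\partial_zW_i)^2+\langle\bzeta,\V X\rangle\Big).
\]

\emph{Almost monotonicity of $I$.} Since $|\V Y|\leq C\e^{2\mu z}$, the first integral is at least $-C\e^{-2\mu\eta_0\sqrt\tau}$. Let $l=3\gamma^{-1}\ln\tau$. By the last inequality of \eqref{eq:X}, the region $|z|\geq l$ contributes at least $-C\tau^{-3}$ to the second integral.

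In $[-l,l]$, we have $\bzeta=\tau^{-3/4}Z\one+O(\tau^{-5/4})$ with $Z\geq\kappa$. By the first two properties in \eqref{eq:X}, this interval contributes at least
\[
\kappa\tau^{-3/4}\int_{-l}^l|\partial_z\bW|^2-C\tau^{-5/4}\int_{-l}^l|\bW|^2 .
\]
As $|\bW|\leq C\e^{-\mu l}$ at $z=-l$, the Poincar\'e inequality gives
\[
\int_{-l}^l|\bW|^2\leq Cl^2\int_{-l}^l|\partial_z\bW|^2+Cl\e^{-2\mu l}.
\]
Since $l^2\tau^{-1/2}\to0$, the gradient term is absorbed for large $\tau$. Altogether, $I'(\tau)\geq-C\tau^{-3}$ for all $\tau\geq T$, with $C$ independent of the large time $T$.

\emph{Conclusion.} Since $\V Y$ is bounded, $I(\tau)\leq C\tau^{-1/4}\to0$. Hence $I(T)\leq CT^{-2}$, that is,
\[
\int\big\langle T^{3/4}\bzeta(T,z),\V Y(t_0,z)\big\rangle\dd z\leq CT^{-5/4}.
\]
As $T\to+\infty$, $T^{3/4}\bzeta(T,\cdot)\to Z(0)\one$ pointwise. By Fatou's lemma, $\V Y(t_0,\cdot)=\zero$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

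\subsubsection{Critical waves}

Let $\bp$ be a profile of speed $\cs$, normalized as in $(R_3)$. The function $\by=\e^{\mu z}\bp/\bn-(z\one+\bchi)$ is $o(z)$ at $+\infty$ and satisfies $|\sL\by|\leq C\e^{-\gamma z}$ in $[0,+\infty)$. By \eqref{eq:ES}, $\V S$ is a positive strict super-solution, so the elliptic comparison principle holds in every interval $[0,R]$. Letting $R\to+\infty$, it gives
\[
\pm\by\leq K\V S+\varepsilon(z\one+\bchi)
\]
for a fixed $K$ and every $\varepsilon>0$. Hence $\by$ is bounded in $[0,+\infty)$ and $\bp$ is a critical front. By Theorem \ref{thm:waves} and Proposition \ref{prop:liouville}, $\bp^\star$ exists, is unique, and is the only critical front.

\subsubsection{Convergence}

Let $t_j\to+\infty$. By parabolic estimates, a subsequence of $\bu(t_j+t,m(t_j)+\cs t+z)$ converges locally uniformly in $(t,z)\in\R^2$. Since $m(t_j+t)-m(t_j)-\cs t\to0$, Theorem \ref{thm:bramson} i) and $(R_1)$ show that the limit is a critical front. It is therefore $\bp^\star$. Thus $\bu(t,m(t)+\cdot)\to\bp^\star$ locally uniformly. The convergence is uniform in $[-R,+\infty)$ because both functions are $O((1+\xi)\e^{-\mu\xi})$ for $\xi\geq0$, uniformly in large $t$.

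\subsubsection{Supercritical waves}

Let $\bp,\tilde\bp$ be profiles of speed $c>\cs$, normalized as in $(R_3)$. Then $\by=\bp-\tilde\bp$ is $o(\e^{-\mu_1z})$ at $+\infty$, and $|\sT_c\by|\leq C\e^{-\mu_1z}|\by|$ in $[0,+\infty)$.

Suppose that $\by=O(\e^{-\sigma z})$, and let $\sigma'\in(\mu_1,\mu_2)$ satisfy $\sigma'\leq\sigma+\mu_1$. The function $\e^{-\sigma'z}\bn_{\sigma'}$ is a strict super-solution for $\sT_c$. Comparing $\pm\by$ with $K\e^{-\sigma'z}\bn_{\sigma'}+\varepsilon\e^{-\mu_1z}\bn_{\mu_1}$ as above gives $\by=O(\e^{-\sigma'z})$. Starting from $\sigma=\mu_1$, we reach an exponent larger than $\mu$ in finitely many steps.

Hence $\bW=\e^{\mu z}\by/\bn$ decays exponentially at $\pm\infty$, together with its derivatives. With $\V J$ defined by \eqref{eq:J} from $\bp$ and $\tilde\bp$, it solves
\[
\sL\bW-\V J\bW+(c-\cs)(\bW'-\mu\bW)=\zero .
\]
Pairing with $\bW$ and integrating, we find by $(H_6)$
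\[
\int\langle\bD\bW',\bW'\rangle+(c-\cs)\mu\int\langle\bW,\bW\rangle=\int\langle(\bQ-\V J)\bW,\bW\rangle\leq0 .
\]
So $\bp=\tilde\bp$. \qed

\subsection{The Lotka--Volterra case}

\begin{proof}[Proof of Corollary \ref{cor:LV}]
The assumptions $(H_1)$--$(H_5)$ clearly hold. The matrix $\V A$ is symmetric with largest eigenvalue $0$, and $\boldsymbol\phi=\bn$. So $(H_6)$ reads $\by^T(\V A-D\V F(\bv))\by\leq0$, where
\[
D\V F(\bv)=\diag(\V C\bv)+\diag(\bv)\V C .
\]

a) The map $\bv\mapsto D\V F(\bv)$ is linear. At the $i$-th basis vector $\V e_i$,
\begin{align*}
\by^TD\V F(\V e_i)\by&=2c_{i,i}y_i^2+\sum_{j\neq i}\big(c_{j,i}y_j^2+c_{i,j}y_iy_j\big)\\
&\geq\Big(2c_{i,i}-\sum_{j\neq i}\frac{c_{i,j}^2}{4c_{j,i}}\Big)y_i^2\geq0 .
\end{align*}
Hence $\by^TD\V F(\bv)\by\geq0$ for all $\bv\in\mathsf K$, and $(H_6)$ holds.

b) In this step all constants are independent of $\alpha$. Let $S$ be the supremum of all the components of a bounded nonnegative entire solution. After passing to a limit of translates, $S$ is attained by some component $u_i$. At that point $(\V M\bu)_i\leq0$, so $0\leq r_iS-c_{i,i}S^2$. Thus $\mathsf A$ is bounded independently of $\alpha$.

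Next, $\cs\leq2\sqrt{\max d_i\max r_i}$ and $\mu\min d_i\leq\cs$, so $\V A-\alpha\V M$ is bounded independently of $\alpha$. For large $\alpha$, the second largest eigenvalue of $\V A$ is then at most $-\kappa\alpha$. Write $\by=s\bn+\by'$ with $\by'\perp\bn$. For $\bv\in\mathsf K$, we have $\bn^TD\V F(\bv)\bn\geq\min c_{i,j}\,|\bv|$ and $|D\V F(\bv)|\leq C|\bv|$. By Young's inequality, $\by^TD\V F(\bv)\by\geq-C|\bv||\by'|^2$. Therefore, for $\bv\in\mathsf A$,
\[
\by^T(\V A-D\V F(\bv))\by\leq(C-\kappa\alpha)|\by'|^2,
\]
which is nonpositive for large $\alpha$.
\end{proof}

\section{Non-convergence and non-uniqueness}

It remains to prove Theorem \ref{thm:counter}.

\begin{rem*}
We embed in the KPP class a rotation-invariant system, similar to the $\lambda$--$\omega$ systems of Kopell and Howard \cite{KH}. The total population solves a scalar KPP equation, and the rotating mode is unstable enough to keep up with the front.
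\end{rem*}

\subsection{The system}

Write $\bv\in\R^3$ as $\bv=s\one+\by$, with $s=(v_1+v_2+v_3)/3$ and $\by\perp\one$. Let $\Theta:\R\to[0,1]$ be smooth, equal to $1$ in $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. For an integer $q\geq4$, define
\[
h(s,\rho)=4\,\Theta(q(s-1))\,\Theta(q\rho),\qquad c_i(\bv)=s^q-h(s,|\by|)\,\frac{y_i}{v_i},
\]
the last term being $0$ where $h$ vanishes.

On the support of this term, $|s-1|\leq1/q$ and $|\by|\leq1/q$, so $v_i\geq\frac12$. Thus $\bc$ is smooth. On the same set, the term is $O(1/q)$ and its gradient is bounded uniformly in $q$, whereas $s^q\geq\frac14$ and $\partial_{v_j}s^q\geq q/12$. We fix $q$ so large that $\bc\geq\zero$ and $D\bc\geq\zero$ in $\mathsf K$. The assumptions $(H_3)$ and $(H_4)$ hold because $c_i=s^q$ near $\zero$ and near infinity, and $s\geq|\bv|/3$ in $\mathsf K$.

Here $\Lambda(\sigma)=\sigma^2+1$, so $\cs=2$ and $\mu=1$. In the plane $\one^\perp$, the matrix $\bL$ acts as $-\frac12\V I+\varpi\V R$, where $\varpi=\beta\sqrt3/2$ and $\V R$ is a rotation by a right angle. Since $\V F(\bv)=s^q\bv-h\by$, the system $\KPP$ is equivalent to
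\begin{equation}\label{eq:sy}
\partial_ts-\partial_{xx}s=s-s^{q+1},\qquad\partial_t\by-\partial_{xx}\by=g(s,|\by|)\by+\varpi\V R\by,
\end{equation}
with $g(s,\rho)=h(s,\rho)-\frac12-s^q$. Note that
\begin{equation}\label{eq:g}
g(s,\rho)\geq\tfrac52\quad\text{if }1-\tfrac1{2q}\leq s\leq1\text{ and }0\leq\rho\leq\tfrac1{2q}.
\end{equation}

\subsection{A front that keeps rotating}

\begin{proof}[Proof of Theorem \ref{thm:counter} i)]
Let $\V e\perp\one$ be a unit vector, and let $s_0:\R\to[0,1]$ be continuous, compactly supported and nonzero. The datum $\bu_0=s_0(\one+\V e)$ is nonnegative. By uniqueness for \eqref{eq:sy}, the corresponding solution is
\[
\bu=s\one+\rho\,\e^{\varpi t\V R}\V e,
\]
where $0<s\leq1$ and $\rho>0$ solves $\partial_t\rho-\partial_{xx}\rho=g(s,\rho)\rho$ with $\rho(0,\cdot)=s_0$. Let $m(t)$ be given by Theorem \ref{thm:bramson}.

There is $R_1>0$ such that $s(t,m(t)+\xi)\geq1-\frac1{2q}$ for all $\xi\in[-R_1-\pi,-R_1]$ and all large $t$. Otherwise the inequality would fail at points $(t_j,x_j)$ with $t_j$, $x_j$ and $m(t_j)-x_j$ all tending to $+\infty$. By Theorem \ref{thm:bramson} ii), the translates of $s$ would converge along a subsequence to an entire solution of the first equation of \eqref{eq:sy}, valued in $[\nu,1]$. Comparison with the ordinary differential equation shows that such a solution equals $1$, a contradiction.

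In the variable $\xi=x-m(t)\in[-R_1-\pi,-R_1]$, consider
\[
\underline\rho=\varepsilon\,\e^{-m'(t)\xi/2}\sin(\xi+R_1+\pi).
\]
Since $m'\to2$ and $m''\to0$, we have for $t\geq T$, with $T$ large,
\[
\partial_t\underline\rho-\partial_{\xi\xi}\underline\rho-m'\partial_\xi\underline\rho=\Big(1+\frac{(m')^2}4-\frac{m''\xi}2\Big)\underline\rho\leq\frac52\,\underline\rho .
\]
Choose $\varepsilon>0$ so small that $\underline\rho\leq\frac1{2q}$ for $t\geq T$ and $\underline\rho\leq\rho$ at $t=T$. By \eqref{eq:g} and the scalar comparison principle, $\underline\rho\leq\rho$ for all $t\geq T$. In particular,
\begin{equation}\label{eq:rho}
\liminf_{t\to+\infty}\rho\big(t,m(t)-R_1-\tfrac\pi2\big)>0 .
\end{equation}

Suppose now that $\bu(t_j,x_j+\cdot)$ converges locally uniformly to a profile $\bp$, of some speed $c$, with $t_j\to+\infty$ and $x_j\geq0$. The sequence $x_j-m(t_j)$ is bounded above, for otherwise $\bp=\zero$ by Theorem \ref{thm:bramson} i). It is bounded below, for otherwise $\bp\geq\nu\one$ in $[0,+\infty)$ by Theorem \ref{thm:bramson} ii).

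Up to extraction, $\e^{\varpi t_j\V R}\V e$ converges to a unit vector $\V e'$. The projection of $\bp$ onto $\one^\perp$ is then $\by=\rho_\infty\V e'$, where the scalar function $\rho_\infty$ is nonzero by \eqref{eq:rho}. But $\by$ solves $-\by''-c\by'=g\by+\varpi\V R\by$. The scalar product with $\V R\V e'$ gives $\varpi\rho_\infty=0$, which is impossible when $\beta>0$.
\end{proof}

\subsection{A circle of critical waves}

\begin{proof}[Proof of Theorem \ref{thm:counter} ii)]
Let $\bar s$ be the classical decreasing profile of speed $2$ for the first equation of \eqref{eq:sy}, connecting $1$ to $0$. We translate it so that $\bar s\geq1-\frac1{2q}$ in $(-\infty,\pi]$. Consider the scalar equation
\[
-\rho''-2\rho'=g(\bar s,\rho)\rho\quad\text{in }\R .
\]
Since $h(\bar s,\bar s)=0$, we have $g(\bar s,\bar s)\leq1-\bar s^q$, so $\bar s$ is a super-solution. By \eqref{eq:g}, for small $\varepsilon>0$, the function equal to $\varepsilon\e^{-\xi}\sin\xi$ in $[0,\pi]$ and to $0$ elsewhere is a generalized sub-solution lying below $\bar s$. Hence there is a nonzero solution with $0\leq\rho\leq\bar s$.

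For every unit vector $\V e\perp\one$, the function $\bp_{\V e}=\bar s\one+\rho\V e$ gives a traveling solution of \eqref{eq:sy} with $\varpi=0$ and speed $2$. Since $|e_i|\leq\sqrt{2/3}$, its components lie between $(1-\sqrt{2/3})\bar s$ and $2\bar s$, so $\bp_{\V e}$ is a profile. These profiles are pairwise distinct and share the strictly decreasing mean $\bar s$. Hence no two of them are translates of each other.
\end{proof}

\end{document}
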